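\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[hidelinks]{hyperref}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Ricci-Inverse Cosmology with Regular and Ghost-Free Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all Lagrangians built from the Ricci tensor whose field equations are of second order on Bianchi I spacetimes. They are $cR+2F(\lambda)$, where $-\lambda$ is the timelike eigenvalue of the Einstein tensor, an algebraic function of two curvature and two anticurvature scalars. With a Klein-Gordon field and $-1<F'<0$, $F''<0$, the linear perturbations of every expanding flat Friedmann--Lema\^{i}tre--Robertson--Walker (FLRW) solution contain only the three modes of general relativity, with no ghost or gradient instability. They stay regular at the onset of acceleration, at $w=1$ and, with the eigenvector kept as a field, in de Sitter space. The same holds on Bianchi I solutions with $\lambda>0$ that obey the null convergence condition. For linear $F$, perturbation theory maps to that of general relativity at all orders.
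\end{abstract}

\maketitle

{\bf Introduction.}
~A simple way to go beyond general relativity (GR) is to replace the Ricci scalar in the action by a more general function of the Ricci tensor. Such a function depends on the traces $R_n$ of the $n$-th matrix powers of $R^{\mu}{}_{\nu}$, with $R_1=R$. The traces with $n<0$ are the anticurvature scalars, and theories containing them are known as Ricci-inverse gravity \cite{Amendola}.

These theories are prone to singularities. Amendola, Giani and Laverda showed that a term proportional to any power of $R_{-1}$ diverges somewhere between cosmic deceleration and acceleration \cite{Amendola}. Ways around this no-go theorem were examined by Das et al. \cite{Das}, and Scomparin moved the poles off the real axis \cite{Scomparin}. Mou \cite{Mou} then introduced the variable
\begin{equation}
L_1=\frac{R_1R_{-2}-4R_{-1}}{4R_{-2}-R_{-1}^2},
\end{equation}
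which is polynomial on FLRW, so that $f=R_1+\alpha L_1$ has the Friedmann equations of GR with a rescaled Newton constant. The cure is limited to the background. The perturbation equations of that model are of fourth order and have poles at $w=1$ and $w=-1$, where $w$ is the equation of state parameter. A second-order ``pseudo GR'' regime appears only at special epochs, and the tensor modes in de Sitter space were left unresolved.

Other higher-curvature theories meet a similar obstacle. Moreno and Murcia constructed densities with second-order Friedmann equations at every order in curvature, and showed that their scalar perturbations are of second order in time \cite{Moreno}. Non-polynomial theories with second-order Friedmann equations are also known \cite{Gao,Borissova}. However, modes that are absent on FLRW tend to return as ghosts on anisotropic backgrounds \cite{DeFelice,Pookkillath}. Pastor-Marcos has recently proved that polynomial densities with second-order equations on generic Bianchi I reduce there to the Lovelock ones, and that two non-polynomial quasitopological densities are of fourth order there \cite{Pastor}.

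In this paper we use the same two anticurvature scalars as Ref.~\cite{Mou}, but allow an algebraic function of them. This gives three results. $i)$ There is a non-Lovelock family of Ricci Lagrangians with second-order equations on Bianchi I, and it is unique. $ii)$ Under two sign conditions, its linear perturbations are regular and ghost-free at all wavelengths, on FLRW and at finite anisotropy. $iii)$ In its linear member, pseudo GR holds whenever the scalar field rolls, and to all orders in perturbations. We work in four dimensions with signature $(-+++)$ and $8\pi G=1$. A dot is a time derivative and a prime is $d/d\lambda$.

\medskip
{\bf Specific Model.}
~Consider
\begin{equation}
S=\frac12\int d^4x\sqrt{-g}\,f(R^{\mu}{}_{\nu})+S_{matter}.
\end{equation}
Let $\mathcal U$ be the set of Ricci tensors that have a unit timelike eigenvector $u^\mu$ whose eigenvalue $X$ is smaller than the three eigenvalues $Y_i$ on the orthogonal space. Since $X$ is a simple eigenvalue, $\mathcal U$ is open and $X$ is real analytic on it. It contains all flat FLRW spacetimes with $\dot H<0$, and de Sitter space lies on its boundary. We only require $f$ to be a smooth scalar on $\mathcal U$, so it is a smooth function of $(X,Y_i)$, symmetric in the $Y_i$. Define
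\begin{equation}\label{lambda}
\lambda:=G_{\mu\nu}u^\mu u^\nu=\tfrac12R_1-X .
\end{equation}

The elementary symmetric polynomials $e_n$ of the four eigenvalues obey $e_1=R_1$, $2e_2=R_1^2-R_2$, $e_3/e_4=R_{-1}$ and $2e_2/e_4=R_{-1}^2-R_{-2}$. Hence $X$ is the smallest root of
\begin{equation}\label{quartic}
X^4-R_1X^3+\frac{R_1^2-R_2}{2}X^2+\frac{R_1^2-R_2}{R_{-1}^2-R_{-2}}\,(1-R_{-1}X)=0 .
\end{equation}
The coefficients are polynomials in $R^\mu{}_\nu$. Their apparent poles are therefore removable for every Ricci tensor, whereas those of $L_1$ cancel only after restriction to FLRW. Like $L_1$, the variable $\lambda$ can equally be written in terms of $R_1,\dots,R_4$.

Now take the Bianchi I metric $ds^2=-N^2dt^2+\sum_ia_i^2dx_i^2$, with $H_i=\dot a_i/(Na_i)$, $K=\sum_iH_i$ and $a^3=a_1a_2a_3$. For $N=1$,
\begin{equation}\label{bianchi}
X=\sum_i(\dot H_i+H_i^2),\qquad Y_i=\dot H_i+KH_i,\qquad
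\lambda=H_1H_2+H_2H_3+H_3H_1 .
\end{equation}
The accelerations cancel in $\lambda$ for arbitrary anisotropy.

To see which $f$ give second-order equations of motion (EoM), use $(\lambda,Y_i)$ as variables and vary $\frac12a^3f$ with respect to $\ln a_i$. The fourth derivative of $\ln a_j$ has the coefficient $\frac12a^3\,\partial^2f/\partial Y_i\partial Y_j$. At fixed $\lambda$ the $Y_i$ range over a convex, permutation-invariant set. So this coefficient vanishes identically only if $f$ is affine in $\sum_iY_i=\frac12R_1+\lambda$, that is,
\begin{equation}
f=c(\lambda)R_1+2F(\lambda).
\end{equation}
The accelerations then enter the Lagrangian only as $a^3c(\lambda)\sum_j\dot H_j$. The third derivative of $\ln a_j$ appears in the $i$-th equation with the coefficient
\begin{equation}
a^3\left(\frac{\partial c}{\partial H_j}-\frac{\partial c}{\partial H_i}\right)=a^3c'\,(H_i-H_j).
\end{equation}
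Every value of $(\lambda,Y_i)$ is attained with unequal $H_i$, so $c$ must be constant. Conversely, for constant $c$ the reduced Lagrangian is, up to a total derivative,
\begin{equation}\label{mini}
Na^3\,[F(\lambda)-c\lambda],
\end{equation}
which contains only first derivatives. We have proved the following.

{\it A smooth Ricci Lagrangian on $\mathcal U$ has second-order EoM on all Bianchi I metrics if and only if $f=cR_1+2F(\lambda)$ with constant $c$.}

We set $c=1$ from now on. Two features of this family are forced on us by the classification. First, a rational function of the $R_n$ is symmetric in all four eigenvalues, and $F(\frac12R_1-X)$ has this symmetry only if it is constant. So no rational Ricci-inverse model other than GR belongs to the family. The no-go result of Ref.~\cite{Pastor} rests on the same symmetry between time and space labels, which is why it does not apply here.

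Second, if a scalar is differentiable at $R^\mu{}_\nu=\lambda\delta^\mu_\nu$, Lorentz invariance makes its differential proportional to $\delta R_1$. Our $f$ has $\delta f=(1+F')\delta R_1-2F'\delta X$, so it is not differentiable at de Sitter space unless $F'=0$ there. The reason is that the Ricci tensor no longer selects $u^\mu$. The remedy is to vary the unit vector $u^\mu$ independently:
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\tfrac12R_1+F(G_{\mu\nu}u^\mu u^\nu)\right]+S_{matter},\qquad u^\mu u_\mu=-1 .
\end{equation}
For $F'\neq0$ the $u$ equation is $G^\mu{}_\nu u^\nu=-\lambda u^\mu$. On $\mathcal U$ it fixes $u^\mu$ algebraically up to sign, so \eqref{action} is the purely metric theory there. The action \eqref{action} is smooth for all curvatures, and we use it to define the theory on the boundary of $\mathcal U$.

The ingredients of \eqref{action} have precedents. Non-polynomial invariants that reduce to $H^2$ on FLRW were used by Gao \cite{Gao}, and curvature eigenvalues appear in limiting-curvature gravity \cite{Frolov}. For linear $F$, Eq.~\eqref{action} is a special Einstein-aether theory \cite{Jacobson}, a coupling also considered in Ref.~\cite{SIC}. For $F''\ne0$, a Legendre transform gives the generalized Proca coupling $G_{\mu\nu}A^\mu A^\nu$ \cite{Proca} with a potential and without the Maxwell term. The cosmological perturbations with that term are studied in Ref.~\cite{Lai}. The reduced Lagrangian \eqref{mini} has the form familiar from modified teleparallel gravity \cite{Ferraro}.

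Introduce
\begin{equation}
\cG=1-F',\qquad \cF=1+F',\qquad \varrho(\lambda)=\lambda+F-2\lambda F',\qquad \varrho'=\cG-2\lambda F'' .
\end{equation}
With a perfect fluid, variation of \eqref{mini} with respect to $N$ and $a_i$ gives
\begin{equation}\label{eom}
\rho=\varrho(\lambda),\qquad
a^{-3}\frac{d}{dt}\left[a^3\cG\,(K-H_i)\right]=2\cG\lambda-(\rho+p).
\end{equation}
By \eqref{bianchi}, $Y_i-X=2\lambda-a^{-3}\frac{d}{dt}[a^3(K-H_i)]$. Combining this with \eqref{eom} and the conservation law $\varrho'\dot\lambda=-K(\rho+p)$, we find
\begin{equation}\label{gap}
E_i:=Y_i-X=\frac{\rho+p}{\varrho'}\left[1+\frac{F''}{\cG}\Big(\sum_jH_j^2-KH_i\Big)\right].
\end{equation}
The null convergence condition is $E_i\ge0$. On FLRW these equations reduce to
\begin{equation}\label{friedmann}
\rho=\varrho(3H^2),\qquad E_i=E=-2\dot H=(\rho+p)/\varrho' .
\end{equation}

The perturbations will select the models with
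\begin{equation}\label{cond}
-1<F'<0,\qquad F''\le0 .
\end{equation}
For these, $\varrho'\ge\cG>1$ when $\lambda\ge0$. Thus $H^2$ is a smooth increasing function of $\rho$, and nothing happens at $X=0$, $Y=0$ or $X=Y$. An example with $F''<0$ everywhere is
\begin{equation}\label{example}
F'=-\frac{\beta}{1+e^{(\lambda_0-\lambda)/m}},\qquad F(0)=-\Lambda,\qquad 0<\beta<1,\quad \lambda_0,m>0 .
\end{equation}
A dust universe accelerates when $2\lambda\varrho'>3\varrho$. In this model it starts out decelerating, since $\lambda\varrho'/\varrho\to1$ at large $\lambda$. For $\Lambda>0$ it ends in de Sitter space at the unique positive zero of $\varrho$. Even for $\Lambda=0$ we have $\varrho(\lambda_0)<(1+\beta)\lambda_0$ and $2\varrho'(\lambda_0)=2+\beta+\beta\lambda_0/m$. Dust alone then passes smoothly into a transient accelerated phase if $\lambda_0/m\ge2+1/\beta$.

\medskip
{\bf Perturbations.}
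~As in Ref.~\cite{Mou}, we take the matter to be a Klein-Gordon (KG) field $\phi$ with potential $V$, so $\rho+p=\dot\phi^2$. In our variables, the second-order expansion of $L_1$ about FLRW given there reads
\begin{equation}\label{L1}
L_1=\frac23(R_1-\lambda)-\frac{X(3X+2Y)}{3Y^2(X-Y)}\,S_{ij}S^{ij}+\cdots,
\end{equation}
where $S_{ij}$ is the traceless spatial part of the Ricci tensor. The last term produces the fourth derivatives and has poles at $Y=0$ and $X=Y$. It is absent from our theory.

We treat FLRW and Bianchi I together. Let $N$, $N^i$, $\gamma_{ij}$, $K_{ij}$ and $n^\mu$ be the lapse, shift, spatial metric, extrinsic curvature and unit normal. Write $u=\sqrt{1+\xi^2}\,n+\xi$ with $\xi$ spatial, and define
\begin{equation}
r=\tfrac12\,{}^{(3)}\!R,\quad T=\tfrac12(K^2-K_{ij}K^{ij}),\quad M_i=D_jK^j{}_i-D_iK,\quad E_{ij}=G_{ij}+(r+T)\gamma_{ij}.
\end{equation}
The Gauss-Codazzi equations turn \eqref{action} into
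\begin{gather}
S=\int dt\,d^3x\,N\sqrt\gamma\left[r-T+F(G_{uu})+\frac{(\dot\phi-N^i\partial_i\phi)^2}{2N^2}-\frac12(D\phi)^2-V\right],\label{adm}\\
G_{uu}=r+T+2\sqrt{1+\xi^2}\,\xi^iM_i+E_{ij}\xi^i\xi^j .\nonumber
\end{gather}
On the background, $\xi=r=M_i=0$, $T=\lambda$, and $E_{ij}$ has the eigenvalues \eqref{gap}.

Assume $\lambda>0$. Fix a wave vector $\vec k\ne0$ and let $q=\bar\gamma^{ij}k_ik_j$, which is $k^2/a^2$ on FLRW. Choose a background orthonormal frame $(e_\parallel,e_a)$, $a=1,2$, with $e_\parallel$ along $\vec k$, and let $\partial$ be the derivative along $e_\parallel$. Since $\lambda>0$ implies $K^2>K_{ij}K^{ij}\ge K_{\parallel\parallel}^2$, the transverse expansion
\begin{equation}
\theta=K-K_{\parallel\parallel}
\end{equation}
never vanishes. A time shift $\delta t$ changes the transverse trace of $\delta\gamma_{ij}$ by $2\theta\,\delta t$, and spatial diffeomorphisms change only $\delta\gamma_{\parallel i}$. We can therefore fix the gauge completely and algebraically by
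\begin{equation}
\gamma=\bar\gamma\,e^{2h},\qquad N=1+A,\qquad \phi=\phi(t)+\varphi,
\end{equation}
where $h$ has only transverse traceless components $h_{ab}$. The fields $\psi=(h_{ab},\varphi)$ correspond to the variables used for Bianchi I in GR \cite{Pereira}. We describe the shift and the tilt by
\begin{equation}
b=-\partial N_\parallel,\qquad b_a=-\tfrac12\partial N_a,\qquad \chi_i=\partial\xi_i .
\end{equation}
The background is invariant under $\vec x\to-\vec x$. We may thus take $\psi,A,b,b_a,\chi_i$ all proportional to $\sqrt2\cos(\vec k\cdot\vec x)$ and average over space. The sine modes give a decoupled copy.

The volume element is unperturbed. The curvature $r$ starts at second order, with average $-\frac12qh_{ab}^2$. Apart from $r$ and $(D\phi)^2$, each term of the quadratic action carries exactly one spatial derivative per factor of $N_i$ or $\xi_i$, with the single exception of $E_{ij}\xi^i\xi^j$, which has none. So $|\vec k|$ enters only through $qh_{ab}^2$, $q\varphi^2$ and $E_{ij}\chi_i\chi_j/q$.

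Next we collect the terms built only from $\dot\psi$ and the non-dynamical fields. For these we may put $NK_{ij}=\bar K_{ij}+\kappa_{ij}$, with $\kappa_{\parallel\parallel}=b$, $\kappa_{\parallel a}=b_a$ and $\kappa_{ab}=\dot h_{ab}$. Then $N^2T=\lambda+T_1+T_2$, and
\begin{gather}
T_1=\theta b-2K_{\parallel a}b_a-K_{ab}\dot h_{ab},\qquad T_2=-b_a^2-\tfrac12\dot h_{ab}^2,\\
M_\parallel=\theta\,\partial A,\qquad M_a=\partial(b_a-K_{\parallel a}A).
\end{gather}
Because $\theta\neq0$, we can trade $b$ for $\ell=T_1-2\lambda A$, the first-order change of $T$. The second-order part of $NT$ is $T_2-AT_1+\lambda A^2=T_2-A\ell-\lambda A^2$, and it enters \eqref{adm} with the factor $-\cG$. Expanding $F$ to second order and integrating $\xi^iM_i$ by parts in space, we obtain
\begin{equation}\label{L2}
a^{-3}\mathcal L_2=\tfrac12\cG\dot h_{ab}^2-\tfrac12q\,(\cF h_{ab}^2+\varphi^2)+W+\mathcal L_{rest},
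\end{equation}
\begin{align}\label{W}
W={}&\tfrac12(\dot\varphi-\dot\phi A)^2+\cG(\lambda A^2+b_a^2)\nonumber\\
&+\cG A\ell-2F'\left[\theta A\chi_\parallel+(b_a-K_{\parallel a}A)\chi_a\right]\nonumber\\
&+\tfrac12F''\ell^2+F'E_{ij}\chi_i\chi_j/q .
\end{align}
Each term of $\mathcal L_{rest}$ is a component of $\psi$ times one of $\psi,\dot\psi,A,b_a,\ell,\chi_i$. Its coefficient is smooth in time and independent of $|\vec k|$. On Bianchi I we need nothing more about it.

The seven fields $\bm x=(A,b_a)$ and $\bm y=(\ell,\chi_i)$ carry no time derivatives. The part of $W$ quadratic in them is $\frac12\bm x^TP\bm x+\bm x^TB\bm y-\frac12\bm y^TC\bm y$, one term for each line of \eqref{W}. If \eqref{cond} holds and $E_i\ge0$, then $P>0$ and $C\ge0$. The constraints have a unique solution when $C+B^TP^{-1}B$ is invertible, which is the case unless $B\bm y=C\bm y=0$ for some $\bm y\ne0$. These two equations imply
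\begin{equation}\label{kernel}
\chi_a=0,\qquad \cG\ell=2F'\theta\chi_\parallel,\qquad F''\ell=0,\qquad E_{\parallel\parallel}\chi_\parallel=0 .
\end{equation}
They force $\bm y=0$ if $F''<0$, and also if all $E_i>0$. In either case all seven fields are linear functions of $\psi$ and $\dot\varphi$ with smooth coefficients.

The terms in $\mathcal L_{rest}$ cannot affect the part of the reduced Lagrangian that is quadratic in velocities. That part is $\frac12\cG\dot h_{ab}^2$ plus the stationary value $W(\bm x_*,\bm y_*)=:\frac12Z\dot\varphi^2$. Since $W$ is convex in $\bm x$ and concave in $\bm y$,
\begin{equation}
\min_{\bm x}W(\bm x,0)\le W(\bm x_*,0)\le W(\bm x_*,\bm y_*)\le W(0,\bm y_*)\le\tfrac12\dot\varphi^2 .
\end{equation}
Evaluating the minimum on the left, we arrive at
\begin{gather}
a^{-3}\mathcal L_2=\tfrac12\left(\cG\dot h_{ab}^2-\cF qh_{ab}^2+Z\dot\varphi^2-q\varphi^2\right)+\psi^TU_1\dot\psi+\psi^TU_0\psi,\label{reduced}\\
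0<\frac{2\cG\lambda}{2\cG\lambda+\dot\phi^2}\le Z\le1,\label{Zbound}
\end{gather}
with smooth matrices $U_0$ and $U_1$.

For $F''<0$ the last equation of \eqref{kernel} is not needed, so the constraints remain solvable at $1/q=0$. Hence $Z$, $U_0$ and $U_1$ are smooth in $1/q$ up to that point. There the $\chi_i$ are Lagrange multipliers that set $\bm x_*=0$, which gives $Z=1$. The $U$ terms and their time derivatives thus stay bounded at short wavelengths, and the squared propagation speeds are $1$ for the scalar and
\begin{equation}\label{vg}
v_g^2=\frac{\cF}{\cG}=\frac{1+F'}{1-F'}\in(0,1)
\end{equation}
for the tensor modes. This proves our main result.

{\it Let $-1<F'<0$ and $F''<0$. On any Bianchi I solution with $\lambda>0$ and $E_i\ge0$, each Fourier mode $\vec k\neq0$ has exactly three degrees of freedom. They obey second-order equations with smooth coefficients, their kinetic matrix is positive at every $\vec k$, and their short-wavelength speeds are $v_g$, $v_g$ and $1$.}

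By \eqref{friedmann}, the hypotheses hold on every flat FLRW solution with $H\ne0$, for any potential. This includes $X=0$, $Y=0$, $w=1$, the turning points $\dot\phi=0$ and exact de Sitter space. By \eqref{gap}, they also hold at finite anisotropy, as long as $\lambda>0$ and $|F''|(\sum_jH_j^2-KH_i)\le\cG$.

On FLRW the scalar action can be found in closed form. Here $\theta=2H$ and $b=\ell/(2H)+3HA$, the vector constraints give $b_a=\chi_a=0$, and
\begin{equation}
\mathcal L_{rest}=-\tfrac12V_{\phi\phi}\varphi^2-V_\phi A\varphi-\dot\phi\,\varphi\, b .
\end{equation}
Where $\dot\phi\ne0$, put $\varphi=-\dot\phi\tau$, so that $\zeta=H\tau$ is the curvature perturbation on slices of uniform $\phi$. We eliminate $\chi_\parallel=2HqA/E$ and integrate the $\tau\dot\tau$ term by parts. Using the KG equation and its derivative, $\dddot\phi+3H\ddot\phi+V_{\phi\phi}\dot\phi=-3\dot H\dot\phi$, the scalar part of \eqref{L2} becomes
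\begin{equation}\label{step1}
\frac{\dot\phi^2}{2}\left[(\dot\tau+A)^2+(3\dot H-q)\tau^2\right]
+\ell\left(\cG A+\frac{\dot\phi^2\tau}{2H}\right)+\frac{F''}{2}\ell^2
+\left(\cG\lambda-\frac{4F'H^2q}{E}\right)A^2 .
\end{equation}
Define
\begin{equation}
s=\left(1+\frac{8H^2F'F''q}{\cG\dot\phi^2}\right)^{-1},\qquad
\mu=-\frac{\cG\varrho'}{F''}-\frac{8F'H^2q}{E}=-\frac{\cG\varrho'}{sF''}.
\end{equation}
Eliminating $\ell$, and using $\dot\phi^2=-2\varrho'\dot H$ and $\varrho'+6H^2F''=\cG$, turns \eqref{step1} into
\begin{equation}
\frac{\dot\phi^2}{2}(\dot\tau+A)^2+\frac\mu2\left(A-s\frac{\dot H}{H}\tau\right)^2-\frac{\dot\phi^2}{2}\left(1+\frac{2sF'}{\varrho'}\right)q\tau^2 .
\end{equation}
Finally we eliminate $A$:
\begin{equation}\label{scalar}
S_2=\frac12\int dt\,d^3k\,\frac{a^3\dot\phi^2}{H^2}\left\{Z\left[\dot\zeta-(1-s)\frac{\dot H}{H}\zeta\right]^2-\left(1+\frac{2sF'}{\varrho'}\right)\frac{k^2}{a^2}\zeta^2\right\},\qquad Z=\frac{\mu}{\mu+\dot\phi^2}.
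\end{equation}
If $F''=0$, then $\ell$ imposes $A=\dot H\tau/H$ in \eqref{step1}, and \eqref{scalar} holds with $s=Z=1$. Under \eqref{cond} we have $0<s\le1$ and $\varrho'\ge\cG$, so
\begin{equation}
v_g^2\le1+2sF'/\varrho'<1 .
\end{equation}
The kinetic and gradient coefficients are therefore positive at all wavelengths. As in GR, $\zeta$ is a bad variable at $\dot\phi=0$, and one uses $\varphi$ and \eqref{reduced} there.

The tensor action on FLRW is read off from \eqref{L2}:
\begin{equation}\label{tensor}
S_2=\frac12\int dt\,d^3k\,a^3\cG\left(\dot h_{ij}^2-v_g^2\frac{k^2}{a^2}h_{ij}^2\right).
\end{equation}
In exact de Sitter space, with $\dot\phi=V_\phi=0$ and $F''<0$, the seven constraints have no source and their solution is zero. What remains is a test scalar field and two gravitons governed by \eqref{tensor}. The conflict between two tensor equations found in Ref.~\cite{Mou} does not arise.

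The conditions \eqref{cond} are sharp among models with $F'\ne0$. Take an FLRW solution with $\dot H<0$ and $\dot\phi\ne0$, so that $\varrho'>0$. Stability of \eqref{tensor} requires $|F'|<1$. If $F'>0$, the vector part of $W$, namely $\cG b_a^2-2F'b_a\chi_a+F'E\chi_a^2/q$, is degenerate at $q=\cG E/F'$. If $F'<0<F''$, then $\mu$ increases through zero as $q$ grows, and $Z<0$ in a band of wavelengths.

The linear model $F=-\beta\lambda$, with $0<\beta<1$, allows us to go beyond first order. By \eqref{L1}, for $\beta=\alpha/(3+2\alpha)$ it is $R_1+\alpha L_1$ with the singular term removed, up to an overall factor. Equation \eqref{vg} then gives $v_g^2=(1+\alpha/3)/(1+\alpha)$, the pseudo GR value of Ref.~\cite{Mou}.

Suppose $\nabla\phi$ is timelike and use the slicing $\phi=\phi(t)$. In this gauge the $\phi$ equation follows from the others by diffeomorphism invariance. We make a rescaling of the kind used by Foster in Einstein-aether theory \cite{Foster},
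\begin{equation}\label{map}
\tilde N=v_gN,\qquad \tilde\phi=\phi/\sqrt{\cG},\qquad \tilde V=V/\cF,
\end{equation}
with $N^i$ and $\gamma_{ij}$ unchanged. Since $\cG=1+\beta$ and $\cF=1-\beta$ are constants, \eqref{adm} becomes
\begin{equation}\label{exact}
S=\sqrt{\cF\cG}\;S_{GR}[\tilde g,\tilde\phi]-\beta\int dt\,d^3x\,N\sqrt\gamma\left[2\xi^iM_i+E_{ij}\xi^i\xi^j+O(\xi^3)\right],
\end{equation}
where $S_{GR}$ is the Einstein-KG action. At $\xi=0$ the metric equations are those of GR. The $\xi$ equation is then $M_i=0$, which is the momentum constraint of GR in this slicing. So every Einstein-KG solution with timelike gradient gives an exact solution of the linear model.

For the converse, write $\int N\sqrt\gamma\,\xi^iM_i=-\int\sqrt\gamma\,(K^{ij}-K\gamma^{ij})D_i(N\xi_j)$. The $\xi$ equation and the shift equation of \eqref{exact} are
\begin{gather}
M_i+E_{ij}\xi^j=O(\xi^2),\\
\cG M_i+2\beta D^j\!\left[N^{-1}\left(D_{(i}(N\xi_{j)})-\gamma_{ij}D_l(N\xi^l)\right)\right]=O(\xi^2),
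\end{gather}
where $O(\xi^2)$ includes derivatives of $\xi$. Eliminating $M_i$ leaves an equation in which every term contains $\xi$. Expand a solution as a formal power series about a Bianchi I background with $\dot\phi\ne0$, where $\cG E_{ij}=\dot\phi^2\gamma_{ij}$ by \eqref{gap}. The lowest nonvanishing order of $\xi$ would satisfy
\begin{equation}
\dot\phi^2\,\vec\xi+\beta\,\nabla\times\nabla\times\vec\xi=0 .
\end{equation}
In Fourier space this operator has the eigenvalues $\dot\phi^2$ and $\dot\phi^2+\beta q$. Both are positive, so $\xi$ vanishes at every order.

{\it About any flat FLRW or Bianchi I solution with $\dot\phi\neq0$, the perturbative solutions of the linear model are exactly those of GR under the map \eqref{map}, to all orders.}

\medskip
{\bf Conclusion.}
~Requiring second-order equations on Bianchi I singles out one family of Ricci Lagrangians, $f=R_1+2F(\lambda)$ up to normalization. It uses the same anticurvature scalars as the model of Ref.~\cite{Mou}, and its linear member has the background equations of $R_1+\alpha L_1$. For $-1<F'<0$ and $F''<0$, the fourth-order terms and the poles in the perturbations are all gone. The absence of ghosts survives at finite anisotropy and for inhomogeneous modes. Hence the anisotropic ghosts of Refs.~\cite{DeFelice,Pookkillath,Pastor} are not an unavoidable price for modifying the Friedmann equation with curvature alone.

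These results have two limits. First, the tensor speed differs from one, so GW170817 \cite{GW} requires $|F'|\lesssim10^{-15}$ at the present curvature. Concavity makes $|F'|$ decrease as the universe expands, and \eqref{example} meets the bound once $\lambda_0-\lambda\gtrsim35m$. The modification then acts in the early universe, and today's acceleration still needs $\Lambda$. Second, the stability proof assumes one KG field and a homogeneous background with $\lambda>0$. We have not treated Minkowski space or several matter components, and we have not counted degrees of freedom non-perturbatively. Since $u^\mu$ has no kinetic term of its own, extra modes could appear on generic inhomogeneous backgrounds, as they do in Ho\v{r}ava gravity \cite{Blas}. Our all-order argument excludes them in perturbation theory only for linear $F$.

\end{document}
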